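# Dual decompositions of 4-manifolds: a short proof of the realization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn determined which chain complexes and spines occur on one side of a splitting of a smooth 4-manifold into two 2-handlebodies, with coefficients in a group Γ that may be larger than the fundamental group of the manifold. We give a short, self-contained proof of both theorems, including their relative forms. The capped surfaces that drive the deformation are assembled from meridian disks and arcs, so there are no singularities to remove. The construction also produces gropes. We show that Quinn's grope refinement holds with gropes one stage lower than he stated, and fails at the stated height.

## 1. Introduction

A *dual decomposition* writes a smooth 4-manifold $N$ as $M\cup W$, where each piece is a handlebody with no handles of index above 2. Suppose $\pi_1W\to\pi_1N$ is factored through a group $\Gamma$. The main theorem of [Q2] has two parts. *Chain realization* says that the $\mathbb Z\Gamma$ chain complex of $W$ can be prescribed, subject only to the evident conditions. *Spine realization* says that handle moves called $\Gamma$-deformations will then change the spine of $W$ to any 2-complex with these chains.

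Quinn's proof adapts his earlier paper [Q1], which treats $\Gamma=\pi_1N$. It aligns 1-skeleta by separate algebraic and geometric arguments, and represents a homology between attaching maps by a singular capped surface in $N$. This surface is then manipulated until it is embedded in the right level and meets the handles correctly.

The proof here has no such process. The homology is a product of commutators, and we treat one commutator $[u,v]$ at a time. We create two new 2-handles on the $M$ side, attached along $u$ and $v$. Meridian disks of their dual circles are the caps of an embedded punctured torus, and banding this to the handle to be changed gives the data for a move. The same way of creating handles proves chain realization, and the alignment of skeleta becomes one step repeated cell by cell. We use elementary handle theory, the Hurewicz theorem, and the formal properties of torsion [Mi]. No result of [Q1] or [Q2] is assumed.

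Two supplementary statements in [Q2] are false as printed, and we prove corrected forms.

- With boundary present, the connectivity hypothesis for chain realization must be imposed over $\Gamma$, not just over $\pi_1N$ (see 2.5).
- The grope refinement [Q2, 2.3 and 5.4] asserts height $n+1$. For $n\ge1$ the best possible height is $n$ (see 2.4).

Several ideas are borrowed. Reducing a chain equivalence to homologies between attaching maps is Quinn's strategy. Lemma 4.2 goes back to Whitehead [Wh], and 4.3 is Wall's argument [Wa]. Carrying a relator on a newly born 2-handle is an old device, used for instance in [K]. Our gropes are the ones that Conant and Teichner [CT] associate to tree claspers. Pushing a discrepancy between relators down the derived series, as in 6.1, is an idea of Hog-Angeloni and Metzler [HM]. The counterexample was suggested by the trace obstruction of [BGLM].

Section 2 states the theorems. Section 3 describes the moves and contains the geometry, and Section 4 contains the algebra. They are combined in Section 5, which completes the proof of the main theorem. Section 6 concerns only the grope refinement.

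## 2. Realization

### 2.1 Conventions

Let $N$ be a compact connected smooth 4-manifold, $\pi=\pi_1N$, and $\Gamma\to\pi$ an epimorphism from a finitely generated group. The boundary is divided as $\partial N=Y\cup\partial_0M$, and the handle structures on $W$ and $M$ are relative to $Y$ and $\partial_0M$. Fix a CW structure on $Y$, a regular $\Gamma$-cover $\hat Y$, and an equivariant lift $\hat Y\to\tilde N$ of the inclusion. Everything is done rel $Y$, which is empty when $N$ is closed.

A *$\Gamma$-complex* is a finite complex $K$, obtained from $Y$ by attaching cells of dimension at most 2, with a connected regular $\Gamma$-cover $\hat K$ extending $\hat Y$. A map $K\to N$ comes with an equivariant lift $\hat K\to\tilde N$. This encodes a factorization $\pi_1K\twoheadrightarrow\Gamma\to\pi$. A *$\Gamma$-decomposition* is a dual decomposition in which the spine of $W$, with its inclusion $i$ into $N$, has this structure. A *homotopy deformation* is a sequence of expansions and collapses of dimension at most 2, and homotopies of attaching maps of 2-cells.

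Write $C(K)$, $C(W)$, $C(Y)$ for the cellular chains of the $\Gamma$-covers, and $C(N)$ for those of $\tilde N$, viewed as a $\mathbb Z\Gamma$ complex. An abstract *chain complex* $E$ is nonnegative, finitely generated, free and based over $\mathbb Z\Gamma$, and contains $C(Y)$ as a based subcomplex. Chain maps extend the given maps on $C(Y)$, and chain homotopies vanish there. We call $E$ *homologically 2-dimensional* if the homology and cohomology of $E/C(Y)$ vanish above degree 2.

**2.2 Theorem ($\Gamma$-Chain Realization).** *Let $f\colon E\to C(N)$ be a chain map. There are a $\Gamma$-decomposition $M\cup W$ and a simple equivalence $g\colon E\to C(W)$ with $i_*g\simeq f$ if and only if $E$ is homologically 2-dimensional and $f\colon H_0(E)\to H_0(\tilde N)=\mathbb Z$ is an isomorphism.*

The deformations in the next two theorems are defined in 3.3.

**2.3 Theorem ($\Gamma$-Spine Realization).** *Let $M\cup W$ be a $\Gamma$-decomposition and $\phi\colon K\to N$ a map of a $\Gamma$-complex. The following are equivalent.*

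*(a) There are a $\Gamma$-deformation to a decomposition $M'\cup W'$ and a homotopy deformation from $K$ to the spine of $W'$ that homotopy commutes with the maps to $N$.*

*(b) There is a simple equivalence $g\colon C(K)\to C(W)$ with $i_*g\simeq\phi_*$.*

*Given $g$, the deformations can be chosen so that the induced composite $C(K)\to C(W')\to C(W)$ is chain homotopic to $g$.*

Write $H^{(n)}$ for the derived series of a group $H$, with $H^{(0)}=H$, and put $\Gamma_n=\pi_1W/\ker(\pi_1W\to\Gamma)^{(n)}$.

**2.4 Theorem ($\Gamma_n$-Spine Realization).** *Let $n\geq1$, and suppose $K\to N$ is a $\Gamma_n$-complex satisfying (b) over $\mathbb Z\Gamma_n$. Then (a) holds with a $\Gamma$-grope deformation of height $n$ and a homotopy deformation that respects the $\Gamma_n$-covers. For every $n\ge1$ this is false with height $n+1$ in place of $n$.*

### 2.5 Comparison with Quinn's statements

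For closed $N$, Theorems 2.2 and 2.3 are [Q2, 2.1 and 2.2]. The relative forms [Q2, 5.1 and 5.3] use $D=E/C(Y)$ together with a map to the "stratified chains" of $(N,Y)$. These are a pullback along the surjection from the $\Gamma$-chains of $Y$ to its $\pi$-chains, so they are equivalent to the mapping cone of $C(Y)\to C(N)$.

A chain map from $D$ to this cone has two components. One defines a differential on $E=C(Y)\oplus D$, and the other extends $C(Y)\to C(N)$ over $E$. Likewise, a map $D\to D'$ with a homotopy between the maps to the cone amounts to a map $E\to E'$, of the same torsion, with a homotopy between the maps to $C(N)$. So the two languages agree.

The one difference is that [Q2, 5.1] assumes connectivity of $f$ only after reduction to $\mathbb Z\pi$. This is too weak. Take $N=D^4$, $Y=D^3$ and $\Gamma=\langle t\rangle$ infinite cyclic. Form $E$ by adding to $C(Y)$ one generator with boundary $2(t-1)v$, where $v$ is a vertex. The hypotheses there are satisfied, but $H_0(E)$ has torsion and so is not $H_0$ of a space.

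## 3. Γ-deformations

### 3.1 Handles and relators

Turn $M$ upside down. A dual decomposition is then a handle decomposition of $(N,Y)$ with the 2-handles divided into two sets. Let $N^{(1)}$ be the collar on $Y$ with the 0- and 1-handles, and let $V$ be its upper boundary. The 2-handles are attached along a link $A\cup B\subset V$, where $A$ belongs to $W$ and $B$ to $M$.

Surgery on this link gives the level $V^*$ between the 1- and 2-handles of $M$. It contains the dual link $A^*\cup B^*$, and the two links have the same complement $X$. The boundary of a meridian disk of a dual circle is parallel to the corresponding attaching circle. Since $N^{(1)}$ is obtained from $V\times I$ by adding 3- and 4-handles, $X$ is connected and
$$\pi_1X\longrightarrow\pi_1V=\pi_1N^{(1)}\quad\text{is onto.}\tag{1}$$

Let $G$ be the 1-skeleton of the spine of $W$, including that of $Y$. Put $F=\pi_1G$ and $S=\pi_1\hat G=\ker(F\to\Gamma)$. A 2-handle becomes a 2-cell once we choose a homotopy of its attaching circle into $G$. A path to the base point then determines a *relator* $r\in F$. For a 2-cell of a $\Gamma$-complex this path also specifies a lift $e$ to the cover, and
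$$\partial e\ \text{ is the class of } r \text{ in }\ S/[S,S]=H_1(\hat G)\subset C_1.\tag{2}$$

*Ordinary moves* are isotopies, slides, births and deaths of handles within $W$ or within $M$. They change the spine of $W$ by homotopy deformations compatible with the inclusion. Sliding a component of $B$ over a component of $A$ is an ordinary move in $M$, since it is an isotopy in the upper boundary of $W$.

**3.2 Lemma (New handles).** *Let $\delta\colon(D^2,S^1)\to(N,G)$ be a map. By the birth of a pair of handles of index 2 and 3, and slides of the new 2-handle over the old ones, we can make a 2-handle whose cell is homotopic to $\delta$ rel boundary. In particular, ordinary moves in $M$ will make any element of $S$ the relator of a new component of $B$.*

*Proof.* The group $\pi_2(N,N^{(1)})$ is generated by the $\pi_1N^{(1)}$-translates of the cores of the 2-handles. The core of the newborn handle is trivial in this group. A slide multiplies its class by a translate of an old core or its inverse. By (1), the band can be chosen to give any translate, and twisting the band gives either sign. So we can make the new core homotopic to $\delta$ as a map of pairs. Use the boundary of this homotopy as the homotopy of the attaching circle into $G$. The last statement follows because elements of $S$ are trivial in $\pi$. ∎

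### 3.3 The move and its standard structure

A *capped grope* of height 0 is a disk, called a cap. One of height $h\geq1$ is a compact orientable surface with one boundary circle, with capped gropes of height $h-1$ attached along a standard basis of curves. Its *body* is what remains when the open caps are deleted. A capped grope embedded in a 3-manifold has a ball neighborhood.

Following [Q2, 3.1 and 3.5.1], the data for a move of height $h\ge1$ is a capped grope of height $h$ embedded in $V^*$ such that:

1. the body misses $B^*$, so lies in the upper boundary of $W$, and it lifts to $\hat W$;
2. the caps miss $A^*$;
3. the body meets $A^*$ in exactly one point, which is on the bottom surface.

Say this point is on $A_i^*$. Deleting a meridian disk from the bottom surface leaves a surface $\Sigma\subset X$ with two boundary circles. One is parallel to $A_i$, and the other is the boundary of the grope. These circles also cobound an annulus that misses $A^*$, in the ball neighborhood of the grope. The *move* pushes $A_i$ across this annulus, sliding it over $B$ on the way. The handle is thus reattached along the boundary of the grope.

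A *$\Gamma$-grope deformation of height $h$* is a sequence of these moves and ordinary moves. A *$\Gamma$-deformation* is the case $h=1$.

We compute the effect of a move. The surface $\Sigma$ collapses to a graph containing its first boundary circle, so the homotopy of $A_i$ into $G$ extends over $\Sigma$. Use the other end of the extension for the new handle. The relator $r_i$ is then replaced by
$$r_i\prod_k[u_k,v_k],\qquad\text{where } [u,v]=uvu^{-1}v^{-1}.\tag{3}$$
Here $u_k,v_k\in F$ are the images of the basis curves, and they may be any lifts of the classes of these curves in $\pi_1V$. The upper stages of the body lie in $X$ and lift to the cover, so we may take $u_k,v_k\in S^{(h-1)}$. Thus $r_i$ is multiplied by an element of $S^{(h)}$.

It follows that $W'$ inherits a $\Gamma$-cover. By (2), the bijection of cells is an isomorphism $C(W')\to C(W)$, the *canonical equivalence*. It commutes up to chain homotopy with the maps to $C(N)$. Indeed, the difference of the new and old 2-cells is represented by the union of $\Sigma$ and the annulus. This closed surface lies in a ball, so its lift to $\tilde N$ is null-homologous.

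**3.4 Lemma (Commutators).** *Let $h\ge1$ and $c\in S^{(h)}$. There is a $\Gamma$-grope deformation of height $h$ that replaces $r_i$ by $r_ic$, and leaves $G$ and the other relators of $W$ unchanged.*

*Proof.* Put $\Delta_0=S$ and $\Delta_{k+1}=\{[u,v]:u,v\in\Delta_k\}$. These sets are closed under conjugation and inversion, so by induction $\Delta_k$ generates $S^{(k)}$. We may therefore assume $c\in\Delta_h$. Then $c$ is an iterated commutator of $2^h$ elements of $S$. By 3.2, make each of these the relator of its own new component of $B$. Meridian disks of the dual circles are disjoint capped gropes of height 0, with boundaries representing these elements.

Suppose $P$ and $P'$ are disjoint capped gropes of height $k$, whose boundaries represent $u$ and $v$ by way of certain paths to the base point. Choose an arc in $X$ from $\partial P$ to $\partial P'$ homotopic in $V$ to the composite of these paths. Push a thin tongue of the bottom surface of $P$ along it, until $\partial P$ crosses $\partial P'$ at one point. Arrange that $P$ and $P'$ leave this point on opposite sides of the plane tangent to the two curves.

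Now widen $\partial P$ and $\partial P'$ to narrow annuli normal to $P$ and $P'$. The annuli overlap in a square at the crossing and form a punctured torus, with $P$ and $P'$ attached along a standard basis. This is a capped grope of height $k+1$. Suitably oriented and based, its boundary represents $[u,v]$.

After $h$ rounds we have one capped grope, with boundary $c$. Join its bottom surface to a meridian disk of $A_i^*$ by a band in $X$. Choose the core and twist of the band so that the new boundary represents $r_ic$.

The required arcs exist for the following reason. At the outset, fix a wedge of circles in $X$ that generates $\pi_1V$, as we may by (1). Take all arcs embedded and off this wedge, by general position, and take all tongues and annuli thin. Disjoint capped gropes, being contractible, do not separate $V^*$, and removing the link does not disconnect their complement. So each new arc can avoid what has been built. Detours along the wedge put it in any homotopy class.

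Conditions 2 and 3 hold by construction. The body misses $B^*$, and its fundamental group is generated by the boundaries of the caps. These represent elements of $S$, so condition 1 holds. By (3), the move replaces $r_i$ by $r_ic$. ∎

## 4. Chains of 2-complexes

### 4.1 Paths and disks

We use two consequences of the Hurewicz theorem.

**(P)** In a connected complex, a 1-chain with boundary $q-p$ is the chain of an edge path from $p$ to $q$.

**(D)** If the chain of an edge loop in $\tilde N$ is $\partial x$, then the loop bounds a singular disk in the 2-skeleton with chain $x$.

For (P), take any path and correct it by a loop in the 1-skeleton. For (D), take any disk and correct it by a sphere in the simply connected 2-skeleton.

**4.2 Lemma (Maps).** *Two maps $K\to N$ of a $\Gamma$-complex that induce chain homotopic maps $C(K)\to C(N)$ are homotopic.*

*Proof.* Let $s$ be the chain homotopy. We define a homotopy on one lift of each cell outside $Y$, and extend equivariantly. On a vertex $v$, use a path with chain $s(v)$, given by (P). On an edge $e$, use a disk with chain $s(e)$, given by (D). On a 2-cell $e$, the obstruction is a sphere with chain $\pm\partial s(e)$. It vanishes because $\pi_2\tilde N=H_2\tilde N$. ∎

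**4.3 Lemma (Existence).** *Let $E$ be homologically 2-dimensional, with an augmentation that extends that of $C(Y)$ and gives an isomorphism $H_0(E)\cong\mathbb Z$. Let $K_1$ be a $\Gamma$-complex with no 2-cells outside $Y$. By adding to $K_1$ some loops that are trivial in $\Gamma$, and then some 2-cells, we can obtain a $\Gamma$-complex $K$ with an augmentation-preserving simple equivalence $j\colon C(K)\to E$.*

*Proof.* Define $j$ on $C(K_1)$ first. Send each vertex outside $Y$ to a chain of augmentation 1. For an edge $e$, the chain $j(\partial e)$ has augmentation 0, so we can choose $j(e)$ with this boundary.

Let $Q$ be the mapping cone of $j$. Since $H_0(Q)=0$, the module $H_1(Q)=\operatorname{coker}H_1(j)$ is finitely generated. Kill it by adding loops to $K_1$ and sending them to suitable cycles of $E$.

Now $Q$ has no homology below degree 2 and no cohomology above degree 2. Splitting off contractible summands from both ends leaves the stably free module $H_2(Q)$ in degree 2. Adding a loop on which $j=0$ adds a free summand to this module, so we may assume it is free.

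Represent a basis by pairs $(x,c)$, where $x\in E_2$, $c$ is a 1-cycle of $\hat K_1$, and $\partial x=j(c)$. For each pair, use (P) to attach a 2-cell with boundary $c$, and let $j$ send it to $x$. The cone is now acyclic, so $j$ is an equivalence. A change in the chosen basis alters the torsion by the class of the change-of-basis matrix. After adding enough loops, we can therefore choose the basis so that the torsion is zero. ∎

**4.4 Lemma (Alignment).** *Let $g\colon C(K)\to C(L)$ be an augmentation-preserving simple equivalence between the chains of $\Gamma$-complexes. By expansions of $L$, a homotopy deformation of $K$, and a chain homotopy of $g$, we can arrange that $K$ and $L$ have the same 1-skeleton with the same cover, that $g$ is the identity there, and that $g$ is a bijection on the basis of 2-cells.*

*Proof.* Suppose $K$ and $L$ share a subcomplex $J\supset Y$ on whose chains $g$ is the identity. Initially $J=Y$. Let $e$ be a cell of least dimension $d$ outside $J$ in either complex, and suppose $d\le1$. We may assume $e$ is in $K$, since $g$ has a homotopy inverse rel $C(J)$.

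- If $d=0$, expand $L$ by a new vertex $e$ and an edge.
- If $d=1$, then $\partial g(e)=\partial e$. By (P), $g(e)$ is the chain of a path in $\hat L$ with the same ends as $e$. Expand $L$ by a new edge $e$ and a 2-cell between $e$ and this path.

In both cases $g(e)-e=\partial x$ for some $x$. When $d=0$ this is because $g(e)-e$ has augmentation zero. The chain homotopy sending $e$ to $x$, and other cells to zero, makes $g(e)=e$ without changing $g$ on $J$. Add $e$ to $J$. The only cell created outside $J$ has dimension $d+1$, so after finitely many steps $J$ contains both 1-skeleta.

Passing to quotients by $C(J)$, we get an isomorphism $C_2(K,Y)\to C_2(L,Y)$ with zero torsion. Expand both complexes by enough loops bounding disks. The matrix of this isomorphism is then a product of elementary matrices and diagonal matrices with entries in $\pm\Gamma$.

Sliding one 2-cell of $K$ over another replaces $e_i$ by $e_i\pm\gamma e_k$. Any $\gamma\in\Gamma$ is possible because the cover is connected. So slides, with changes of lifts and orientations, make the matrix the identity. Finally, slides over 2-cells of $Y$ remove the components of the $g(e_i)$ in $C_2(Y)$. ∎

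## 5. Proofs of realization

### 5.1 Proof of Theorem 2.2

The conditions are necessary because the spine is relatively 2-dimensional and $\hat W$ is connected.

For the converse, take any handle decomposition of $(N,Y)$, and let $K_1$ be the spine of $N^{(1)}$. Since $\Gamma\to\pi$ is onto, $\hat Y$ extends edge by edge to a $\Gamma$-cover of $K_1$ with an equivariant map to $\tilde N$.

The birth of a pair of handles of index 1 and 2 adds to $K_1$ a loop that is trivial in $\pi$. We may assign this loop any element of $\ker(\Gamma\to\pi)$. As $\Gamma$ is finitely generated and $\pi_1K_1\to\pi$ is onto, finitely many such births make the cover connected. Further births supply the loops needed in 4.3. We obtain $K\supset K_1$ and a simple equivalence $j\colon C(K)\to E$ that preserves the augmentation given by $f$.

Since $\tilde N$ is simply connected, $fj$ is chain homotopic to a map $f'$ that agrees with the inclusion on $C(K_1)$. For each 2-cell $e$ of $K$ outside $Y$, (D) gives a disk that is bounded by the attaching loop of $e$ and has chain $f'(e)$. Turn these disks into 2-handles by 3.2.

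Let $W$ be the union of $N^{(1)}$ and these handles, and give all other handles to $M$. The spine of $W$ is $K$, and the inclusion induces $f'$. Take $g$ to be a homotopy inverse of $j$. ∎

### 5.2 Proof of Theorem 2.3

That (a) implies (b) was shown in 3.3.

Assume (b). The map $g$ preserves augmentations because it commutes with the maps to $C(N)$. Apply 4.4, with $L$ the spine of $W$. The expansions of $L$ are realized by births of handles in $W$. For an expansion of dimension 2, the new attaching circle runs once over the new 1-handle and returns along the prescribed path.

Corresponding 2-cells of $K$ and $W$ now have equal boundaries in $C_1$. By (2), their relators satisfy $r_i^K=r_ic_i$ with $c_i\in[S,S]$. Apply 3.4, with $h=1$, to each $c_i$.

The spine of the resulting $W'$ is $K$, up to homotopy of attaching maps in $G$. The canonical equivalence $C(W')\to C(W)$ is the bijection of cells, which is $g$. By 3.3 and (b), the inclusion of this spine and $\phi$ induce chain homotopic maps. They are therefore homotopic, by 4.2. ∎

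### 5.3 Chain invariants

The realization of invariants [Q2, 4.4] follows by Quinn's formal argument. Let $\Lambda\to\Gamma$ be an epimorphism of finitely generated groups, with $\hat Y$ refined to a $\Lambda$-cover. Let $E$ be a homologically 2-dimensional $\mathbb Z\Lambda$ complex with $H_0(E)$ the trivial module $\mathbb Z$. Suppose $g\colon E\otimes_{\mathbb Z\Lambda}\mathbb Z\Gamma\to C(W)$ is a simple equivalence.

Theorem 2.2, applied over $\Lambda$ to $E\to C(W)\to C(N)$, realizes $E$ by a $\Lambda$-complex $K\to N$. Theorem 2.3 then realizes $K$ and $g$ by a $\Gamma$-deformation of $M\cup W$. The $\Lambda$-cover passes to $W'$ along the homotopy deformation.

## 6. Gropes

Lemma 3.4 multiplies relators by arbitrary elements of $S^{(n)}$. To prove 2.4 we must also deal with commutators of the relators themselves.

For a group $R$, put $R_0=R_1=R$ and $R_{k+1}=[R_{k-1},R_k]$. Then $R_2=[R,R]$ and $R_{k+2}\subset[R_k,R_k]\subset R_{k+1}$. Hence $R_{2n}\subset R^{(n)}$, and every $R/R_k$ is solvable. Double brackets denote normal closure.

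**6.1 Lemma.** *Let $r=(r_1,\dots,r_m)$ be the relators of the 2-handles of $W$, and let $R=\langle\!\langle r\rangle\!\rangle$. Suppose $r_i'\in r_iR_{k+1}$ with $k\ge1$. Add generators and relators $z_1,\dots,z_m$ by births, and put $\bar R=\langle\!\langle r,z\rangle\!\rangle$. Then slides in $W$ change $(r,z)$ to a list congruent to $(r',z)$ modulo $\bar R_{k+2}$. Together these slides induce the bijection of cells on $\mathbb Z[\pi_1W]$ chains.*

*Proof.* Call a multiplication of a relator *neutral* if the multiplier lies in $[U,\bar R]$, where $U$ is the normal closure of the other relators. It can be done by slides that cancel in pairs on chains.

Write $r_i'=r_ic_i$, where $c_i$ is a product of terms $[u,v]^{\pm1}$ with $u\in R_{k-1}$ and $v\in R_k$. Put $w_i=z_ir_i$. Killing the $z_i$ maps $\langle\!\langle w\rangle\!\rangle$ onto $R$, so each $u$ has a preimage $u^*\in\langle\!\langle w\rangle\!\rangle_{k-1}$. Form $c_i^*$ from $c_i$ by replacing each $u$ with $u^*$. Let $H$ be the normal closure of $R_k$ in the enlarged free group. Then
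$$c_i^*\in\bar R_{k+1}\cap[\langle\!\langle w\rangle\!\rangle,H],\qquad c_i^*\equiv c_i \pmod{[\langle\!\langle z\rangle\!\rangle,H]}.$$
Make the slides
$$(r,z)\to(r,w)\to(rc^*,w)\to(rc^*,zd),\qquad d_i=r_i(c_i^*)^{-1}r_i^{-1}.$$
The middle step is neutral, and the other two cancel on chains.

Now work modulo $\bar R_{k+2}$, where $\bar R_{k+1}$ centralizes $H$. Since $d_i\in\bar R_{k+1}$, we have $[\langle\!\langle z\rangle\!\rangle,H]=[\langle\!\langle zd\rangle\!\rangle,H]$. So neutral steps change $rc^*$ to $r'$.

The $r_i'$ normally generate $R$ modulo $[R,R]$. They therefore do so modulo $R_{k+2}$, because $R/R_{k+2}$ is solvable. Thus $d_i\in[\bar R,H]\subset[\bar R,\langle\!\langle r'\rangle\!\rangle]$, and neutral steps change $zd$ to $z$. ∎

### 6.2 Height $n$ suffices

Apply 4.4 over $\Gamma_n$, as in 5.2. Let $R$ and $U$ be the normal closures of the relators of the 2-handles of $W$ and of the 2-cells of $Y$, respectively. The kernel of $F\to\Gamma_n$ is $T=RUS^{(n)}$. By (2),
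$$r_i^K\in r_i[T,T]\subset r_i\,[R,R]\,S^{(n)}\,[U,T].$$
Remove the last factor by sliding the 2-cells of $K$ over those of $Y$, in pairs that cancel over $\Gamma_n$. Then $r_i^K\in r_i'S^{(n)}$ for some $r_i'\in r_i[R,R]$.

Apply 6.1 to $r'$ for $k=1,\dots,2n-2$, expanding $K$ along with $W$. The map $g$ remains the bijection of cells. Since $R_{2n}\subset R^{(n)}\subset S^{(n)}$, we reach $r_i^K\in r_iS^{(n)}$ for all the relators.

Now use 3.4 with $h=n$. The spine becomes $K$, with its $\Gamma_n$-cover, and 4.2 supplies the homotopy of maps to $N$. The grope moves taken together leave the $\mathbb Z\Gamma_n$ boundary maps unchanged, so $g$ is realized as well. ∎

### 6.3 Height $n+1$ does not suffice

Fix $n\geq1$. Let $N=S^4$, and let $L$ be the complex of the presentation
$$\langle x,y,t\mid[x,t],[y,t]\rangle.$$
Let $\Gamma=\mathbb Z^2$ be the quotient obtained by killing $y$. Three births followed by 3.2 make $L$ the spine of $W$ in a $\Gamma$-decomposition.

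Given a word $b\in S^{(n)}$ in $x$ and $y$, form $K$ from $L$ by adding a generator $z$ and the relator
$$z\,[xzx^{-1},b].$$
There is a retraction $K\to L$ with $z\mapsto1$. At $z=1$, the only nonzero Fox derivative of the new relator is the one in $z$, which is $1+(1-b)x$. This equals 1 in $\mathbb Z\Gamma_n$. So $K\to L\to S^4$ satisfies (b) over $\mathbb Z\Gamma_n$. We will choose $b$ so that height $n+1$ cannot produce $K$.

*An invariant.* Put $m=2^n$ and $\Theta=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Call a representation $\rho$ of the fundamental group of a $\Gamma$-complex in $SL_2(\mathbb Q[\varepsilon]/\varepsilon^{m+1})$ *admissible* if it reduces mod $\varepsilon$ to the representation $x\mapsto\Theta$, $t\mapsto1$ of $\Gamma$. Twist $\rho$ by the character $x\mapsto1$, $t\mapsto\lambda$ of $\Gamma$, with $\lambda$ an indeterminate. This gives a chain complex over $\mathbb Q(\lambda)[\varepsilon]/\varepsilon^{m+1}$. When acyclic, it has a torsion, defined up to $\pm\lambda^k$. The set of these torsions is unchanged by homotopy deformation.

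It is also unchanged by moves of height $n+1$. An admissible $\rho$ is trivial mod $\varepsilon$ on $S$, hence trivial mod $\varepsilon^m$ on $S^{(n)}$. Let $u,v\in S^{(n)}$. Their twisted Fox derivatives $Du$ and $Dv$ vanish mod $\varepsilon$, by (2), because $n\ge1$. Therefore $\rho[u,v]=1$ and
$$D[u,v]=(1-uvu^{-1})\,Du+(u-[u,v])\,Dv=0.$$
By (3), a move of height $n+1$ changes neither the admissible representations nor their chain complexes.

*The computation.* For both $L$ and $K$, the torsion is the determinant of the Fox matrix with the $t$ column deleted, divided by $\det(\lambda\rho(t)-1)$. For $L$ and any admissible $\rho$, it is the monic polynomial
$$\det(\lambda\rho(t)-1)=\lambda^2-\lambda\operatorname{tr}\rho(t)+1.$$

For $K$, take $\rho(x)=\Theta$, $\rho(y)=1+\varepsilon E_{12}$ and $\rho(t)=\rho(z)=1$, where $E_{12}$ is the matrix unit. The matrices
$$\Theta^jE_{12}\Theta^{-j}=\begin{pmatrix}-j&1\\-j^2&j\end{pmatrix}$$
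span the perfect Lie algebra $\mathfrak{sl}_2(\mathbb Q)$. So if we write $\rho(b)=1+\varepsilon^m\beta$ for the words $b\in S^{(n)}$ in $x$ and $y$, the matrices $\beta$ also span it. Since $\operatorname{tr}(E_{12}\Theta)=1$, we can choose $b$ with $\operatorname{tr}(\beta\Theta)\ne0$. The torsion of $K$ is then
$$(\lambda-1)^2\det(1-\varepsilon^m\beta\Theta)=(\lambda-1)^2\bigl(1-\varepsilon^m\operatorname{tr}(\beta\Theta)\bigr).$$
Its leading coefficient is not $\pm1$, so it is not a torsion of $L$. This completes the proof of 2.4. ∎

The example shows where the argument of [Q2, 5.4] breaks down. The basis curves of a homology do bound singular gropes of height $n$ in $\hat W$. But these may have to run over the handle being moved, which condition 3 of 3.3 forbids. Here $xzx^{-1}$ is such a curve.
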